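\documentclass[preprint,12pt]{elsarticle}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sch}{sc}
\DeclareMathOperator{\re}{Re}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sym}{\mathfrak{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{maintheorem}{Main Theorem}

\begin{document}

\begin{frontmatter}

\title{Power Sums and Coloring the Complement of a Polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Lov\'asz complex $\Hom(C_5,K_n)$ is piecewise-linearly homeomorphic to the Stiefel manifold $V_{n-1,2}$, equivariantly for the whole group $D_5\times\Sym_n$ of symmetries of the pentagon and of the colors. This answers a question of Dover and \"Ozayd\i n, who treated one reflection. More generally, for every $m\ge4$ we identify the complex of $n$--colorings of the complement of the $m$--cycle with a manifold cut out of $S^{2n-1}$ by power sums, equivariantly for $D_m\times\Sym_n$ and naturally in $n$.
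\end{abstract}

\end{frontmatter}

\section{Introduction}

Since Lov\'asz's solution of the Kneser conjecture \cite{L78}, lower bounds for chromatic numbers have been drawn from group actions on spaces of colorings. The spaces of colorings of odd cycles, with the involution coming from a reflection, are at the center of Babson and Kozlov's proof of the Lov\'asz conjecture \cite{BK07}. The one that belongs to the pentagon, $\Hom(C_5,K_n)$, is a manifold. Csorba \cite{C05} conjectured that it is the Stiefel manifold $V_{n-1,2}$ of orthonormal $2$--frames in $\R^{n-1}$, with the reflection acting as a reflection of frames.

Schultz \cite{S08} proved that the two spaces are homeomorphic and that the involutions agree up to equivariant homotopy equivalence. Dover and \"Ozayd\i n \cite{DO13} obtained a homeomorphism that respects the involutions. Both proofs begin by discarding one or two vertices of the pentagon, which destroys its rotational symmetry, and \cite[Question 5.6]{DO13} asks whether a homeomorphism can respect the dihedral group $D_5$. We show that it can, and that it can respect all permutations of the colors as well. The pentagon turns out to be one case of a theorem about all polygons.

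Write $[n]=\{1,\dots,n\}$. A \textbf{multimorphism} $\phi$ from a graph $\Gamma$ to the complete graph $K_n$ assigns a nonempty set $\phi(v)\subseteq[n]$ to each vertex $v$, with adjacent vertices receiving disjoint sets. The complex $\Hom(\Gamma,K_n)$ has one cell for each $\phi$, namely the product of the simplices spanned by the sets $\phi(v)$ \cite{BK06}. The automorphisms of $\Gamma$ act on it. The graph morphisms $K_n\to K_{n'}$, which are the injections $[n]\to[n']$, induce embeddings $\Hom(\Gamma,K_n)\to\Hom(\Gamma,K_{n'})$. In particular the symmetric group $\Sym_n$ acts.

Csorba and Lutz \cite{CL06} showed that $\Hom(\Gamma,K_n)$ is a closed piecewise-linear (PL) manifold for all $n$ exactly when the \textbf{independence complex} $\ind(\Gamma)$, whose simplices are the independent sets of $\Gamma$, is a PL sphere. The graphs for which this sphere is a circle are the complements $\Gamma_m$ of the $m$--cycles, $m\ge4$. Thus $\Gamma_m$ has vertex set $\Z/m$, and distinct vertices are adjacent unless they differ by $\pm1$. Its automorphisms $v\mapsto\pm v+v_0$ form the dihedral group $D_m$ of order $2m$, and $v\mapsto2v$ is an isomorphism $C_5\to\Gamma_5$. Low-dimensional members of the family $\Hom(\Gamma_m,K_n)$ are examined in \cite{CL06}.

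On the geometric side, let $p_l(z)=z_1^l+\dots+z_n^l$ for $z\in\C^n$, let $S^{2n-1}$ be the unit sphere of $\C^n$, and put
\begin{align*}
W_{2k+1,n}&:=\{z\in S^{2n-1}\mid p_1(z)=\dots=p_k(z)=0\},\\
W_{2k,n}&:=\{z\in S^{2n-1}\mid p_1(z)=\dots=p_{k-1}(z)=0,\ \re p_k(z)=0\}.
\end{align*}
We will see that $W_{m,n}$ is a smooth manifold of dimension $2n-m$ (empty if $2n<m$). The group $D_m$ acts on it, $v\mapsto v+1$ by multiplication with $e^{2\pi i/m}$ and $v\mapsto-v$ by complex conjugation. An injection $[n]\to[n']$ induces a map $W_{m,n}\to W_{m,n'}$, which relabels the coordinates and fills the remaining places with zeros.

We identify $\R^{n-1}$ with the hyperplane of vectors in $\R^n$ with coordinate sum zero. If $z=(x+iy)/\sqrt2$ with $x,y\in\R^n$, the equations of $W_{5,n}$ say exactly that $(x,y)$ is an orthonormal frame in this hyperplane. So $W_{5,n}=V_{n-1,2}$.

\begin{maintheorem}
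Let $m\ge4$. There are homeomorphisms
\[
h_n\colon\Hom(\Gamma_m,K_n)\to W_{m,n}\qquad(n\ge1)
\]
that are $(D_m\times\Sym_n)$--equivariant, restrict to a smooth embedding on every closed cell, and commute with the maps induced by all graph morphisms $K_n\to K_{n'}$.

In particular, $\Hom(C_5,K_n)$ is $(D_5\times\Sym_n)$--equivariantly PL homeomorphic to $V_{n-1,2}$. Here $\Sym_n$ permutes coordinates, the reflection $v\mapsto-v$ of $C_5$ acts by $(x,y)\mapsto(x,-y)$, and the rotation $v\mapsto v+1$ of $C_5$ turns each frame in its own plane through $4\pi/5$.
\end{maintheorem}

The angle is forced: no homeomorphism carries this rotation of $C_5$ to the turn through $2\pi/5$ (Proposition \ref{angle}). The main theorem of \cite{DO13} also identifies a certain manifold with boundary as a disk bundle over a sphere, and we extend this statement to include the action of $\Sym_n$ (Proposition \ref{disk}). For general $m$, the theorem shows that $\Hom(\Gamma_m,K_n)$ is a circle bundle over a projective complete intersection when $m$ is odd, and a connected sum of products of two spheres when $m$ is even and $m<2n$ (Corollary \ref{types}).

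As in \cite{BK07,CL06,S08}, we read a coloring one color at a time. Each color is then a point of the cone over $\ind(\Gamma_m)$, which is a plane, and $\Hom(\Gamma_m,K_n)$ becomes the solution set of an equation
\[
f(z_1)+\dots+f(z_n)=c,\qquad f\colon\C\to\R^m.
\]
The manifold $W_{m,n}$ has an equation of the same form. We deform one function $f$ into the other so that no solution set ever becomes singular. Only $f$ moves, so the symmetry among the colors is never disturbed. Trigonometric models for dihedral actions on other graph complexes were used earlier by Schultz \cite{S11}.

Section 2 fixes notation and replaces the cell complex by the solution set of a smooth equation. Section 3 contains the two counting arguments that exclude singularities, and Section 4 carries out the deformation. The Main Theorem and the three supplements above are proved in Section 5.

\section{Notation and Basics}

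Fix $m\ge4$ and set
\[
k=\lfloor m/2\rfloor,\qquad\alpha=2\pi/m,\qquad\zeta=e^{i\alpha},\qquad\kappa=2\cos\alpha\in[0,2).
\]
Points of $\C$ are written $re^{i\theta}$, and $D_m$ acts on $\C$ through multiplication by $\zeta$ and conjugation. Smooth means $C^\infty$.

A homeomorphism from a polyhedral complex to a smooth manifold that is a smooth embedding on each closed cell makes the barycentric subdivision a smooth triangulation. For a finite group acting smoothly on a compact manifold, equivariant smooth triangulations exist and are unique up to equivariant PL homeomorphism \cite{I78}. This is the PL structure meant in the Main Theorem.

A \textbf{system} is a smooth $D_m$--map $f$ from $\C$ to an orthogonal representation of $D_m$, with $f(0)=0$, together with a vector $c$ fixed by $D_m$. Its \textbf{solution sets} are
\[
Z_n(f):=\{z\in\C^n\mid f(z_1)+\dots+f(z_n)=c\}.
\]
We use only two targets, each with its own $c$. The first is the permutation representation $\R^{\Z/m}$, with $c=(1,\dots,1)$. The second is
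\[
E=E_0\oplus\dots\oplus E_k,\qquad c=(1,0,\dots,0),
\]
where $E_l=\C$ for $0<l<m/2$ and $E_l=\R$ for $l=0$ and $l=m/2$. The two generators of $D_m$ act on $E_l$ by $\zeta^l$ and by conjugation. For $1\le l\le k$ let $\pi_l\colon\C\to E_l$ be the identity if $l<m/2$, and $2\re$ if $l=m/2$. Then
\begin{equation}\label{P}
W_{m,n}=Z_n(P),\qquad P(z):=\bigl(|z|^2,\pi_1(z),\pi_2(z^2),\dots,\pi_k(z^k)\bigr).
\end{equation}

The group $D_m$ acts diagonally on $Z_n(f)$. Since $f(0)=0$, an injection $[n]\to[n']$ induces a map $Z_n(f)\to Z_{n'}(f)$. We call a sequence of maps, one for each $n$, \textbf{natural} if it commutes with $D_m$ and with all injections. Natural maps are in particular $(D_m\times\Sym_n)$--equivariant.

The nonempty independent sets of $\Gamma_m$ are the sets $\{v\}$ and $\{v,v+1\}$. Hence a point of $\Hom(\Gamma_m,K_n)$ is a nonnegative matrix $x=(x_{vj})$, $v\in\Z/m$, $j\in[n]$, in which every row has sum $1$ and every column is supported in some $\{v,v+1\}$. The map $(x_v)\mapsto\sum_vx_v\zeta^v$ is a bijection from the set of all nonnegative columns with such a support onto $\C$. We denote its inverse by $(\psi_v)$. The function $\psi_v$ is continuous, is linear on each closed sector spanned by two consecutive powers of $\zeta$, and is positive exactly on
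\[
\Omega_v:=\{re^{i\theta}\mid r>0,\ |\theta-v\alpha|<\alpha\}.
\]

We need a smooth substitute for $\psi_v$. Let $\rho(x)=xe^{-1/x}$ for $x>0$ and $\rho(x)=0$ for $x\le0$. This function is smooth and restricts to an increasing diffeomorphism of $(0,\infty)$. Define
\[
\varphi_0(re^{i\theta}):=\rho\Bigl(\frac{r\sin(\alpha-\theta)}{\sin\alpha}\Bigr)\,\rho\Bigl(\frac{r\sin(\alpha+\theta)}{\sin\alpha}\Bigr),\qquad\varphi_v(z):=\varphi_0(\zeta^{-v}z).
\]
The arguments of $\rho$ are real linear functions of $z$, interchanged by conjugation. So $\varphi=(\varphi_v)$ is a system with target $\R^{\Z/m}$.

\begin{lemma}\label{bumps}
The functions $\varphi_v$ have the following properties.
\begin{enumerate}
\item[(i)] $\varphi_v$ is positive on $\Omega_v$ and zero elsewhere. As $r\to\infty$, it tends to $\infty$ uniformly for $|\theta-v\alpha|\le\alpha/2$.
\item[(ii)] On $\Omega_v$ we have $\partial_r\varphi_v>0$, and $\partial_\theta\varphi_v$ has the sign of $v\alpha-\theta$.
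\item[(iii)] $\varphi_v=\rho(\psi_v)\,\rho(\psi_v+\kappa\psi_{v-1}+\kappa\psi_{v+1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $v=0$. Since $\alpha\le\pi/2$, both sines are positive exactly when $|\theta|<\alpha$. This gives (i) and $\partial_r\varphi_0>0$. On $\Omega_0$, up to a term depending only on $r$, the logarithm of $\varphi_0$ is
\[
\log(\sin^2\alpha-\sin^2\theta)-\frac{\sin\alpha}{r}\Bigl(\frac1{\sin(\alpha-\theta)}+\frac1{\sin(\alpha+\theta)}\Bigr).
\]
The first term is even in $\theta$, with negative derivative on $(0,\alpha)$. The expression in parentheses is even and convex. This proves (ii). At $z=x+y\zeta^{\pm1}$ with $x,y\ge0$, the arguments of $\rho$ are $x$ and $x+\kappa y$. This proves (iii) on $\Omega_0$, and elsewhere both sides vanish.
\end{proof}

\begin{prop}\label{smoothing}
There are natural homeomorphisms $\Hom(\Gamma_m,K_n)\to Z_n(\varphi)$ that embed every closed cell smoothly in $\C^n$.
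\end{prop}

\begin{proof}
We rescale the rows of a matrix. For a real matrix $x$ and $s\in\R^{\Z/m}$ put $X_{vj}=e^{s_v}x_{vj}$, $Y_{vj}=\kappa(X_{v-1,j}+X_{v+1,j})$, and
\[
\Phi_v(x,s):=\sum_{j=1}^n\rho(X_{vj})\,\rho(X_{vj}+Y_{vj}).
\]
This is smooth in $(x,s)$. Fix $x\in\Hom(\Gamma_m,K_n)$. We claim that $s\mapsto\Phi(x,s)$ is a diffeomorphism $\R^m\to(0,\infty)^m$.

The summands of $\Phi_v$ with $x_{vj}=0$ vanish for all $s$, and at least one summand has $x_{vj}>0$. Let $T=\rho(X)\rho(X+Y)$ be such a summand. The function $R(X)=X\rho'(X)/\rho(X)=1+1/X$ is positive and decreasing, so
\[
\sum_{w\ne v}\Bigl|\frac{\partial\log T}{\partial s_w}\Bigr|=\frac{Y\,R(X+Y)}{X+Y}\le R(X)<R(X)+\frac{X\,R(X+Y)}{X+Y}=\frac{\partial\log T}{\partial s_v}.
\]
Multiplying by $T$ and summing, we find that $\partial\Phi/\partial s$ is strictly diagonally dominant, and hence invertible. Moreover
\[
\rho(e^{s_v}/n)^2\le\Phi_v(x,s)\le n\,\rho(e^{s_v})\,\rho\bigl(5\max_we^{s_w}\bigr).
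\]
If $\Phi(x,s)$ stays in a compact subset of $(0,\infty)^m$, the first inequality bounds all $s_v$ from above, and then the second bounds them from below. So our map is a proper local diffeomorphism. It is therefore a covering of a simply connected space, and the claim follows.

Let $s(x)$ be the unique solution of $\Phi(x,s)=(1,\dots,1)$. By the implicit function theorem, $s(x)$ is locally the restriction of a smooth function on the space of all matrices. Define
\[
\eta(x)_j:=\sum_ve^{s_v(x)}x_{vj}\zeta^v,\qquad\nu(z)_{vj}:=\frac{\psi_v(z_j)}{\psi_v(z_1)+\dots+\psi_v(z_n)}.
\]
By Lemma \ref{bumps}(iii), $\eta(x)\in Z_n(\varphi)$, and clearly $\nu(\eta(x))=x$. Conversely, let $z\in Z_n(\varphi)$. Every $\Omega_v$ contains some $z_j$, so the denominators are positive and $x=\nu(z)$ lies in $\Hom(\Gamma_m,K_n)$. The logarithms of the denominators solve $\Phi(x,s)=(1,\dots,1)$, so $\eta(x)=z$. Thus $\eta$ is a homeomorphism. It is natural because $s(x)$ is unique and zero columns contribute nothing to $\Phi$.

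Finally, $\eta$ is smooth on a closed cell and maps it into a product of closed sectors on which all $\psi_v(z_j)$ are linear. There $\nu$ agrees with a rational map that is smooth near the image of the cell. Differentiating $\nu\circ\eta=\mathrm{id}$ shows that $\eta$ is an immersion on the closed cell.
\end{proof}

\section{Zeros and Critical Points}

For a continuous real function $u$ on the circle $\R/2\pi\Z$, let $\sch(u)$ be its number of \textbf{sign changes}. This is the supremum of the even numbers $2p$ for which $u$ is alternately positive and negative at some $2p$ points in cyclic order. Let $H_\tau$, $\tau\ge0$, be the heat semigroup, which multiplies $e^{ia\theta}$ by $e^{-\tau a^2}$. The next lemma goes back to Sturm and P\'olya \cite{P33}. We recall the proof because multiplicities matter to us.

\begin{lemma}\label{sturm}
If $u$ is smooth and not identically zero and $\tau>0$, then $H_\tau u$ has at most $\sch(u)$ zeros, counted with multiplicity.
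\end{lemma}

\begin{proof}
For smooth periodic $w$ and real $\beta\ne0$, the mean value theorem applied to $e^{\theta/\beta}w$ gives $\sch(w)\le\sch(w+\beta w')$. Using $\beta$ and $-\beta$, we see that $(1-\beta^2\partial_\theta^2)^{-1}$ does not increase $\sch$. Now $H_\tau u$ is the uniform limit of $(1-\tau\partial_\theta^2/N)^{-N}u$ as $N\to\infty$. Hence $\sch(H_\tau u)\le\sch(u)$ for every $\tau>0$.

The function $H_\tau u$ is real analytic and nonzero. Suppose it has a zero of order $d$ at $\theta_0$. By Taylor's formula and the heat equation, as $\epsilon\to0$,
\[
\epsilon^{-d}(H_{\tau-\epsilon^2}u)(\theta_0+\epsilon x)\longrightarrow(H_\tau u)^{(d)}(\theta_0)\sum_{0\le p\le d/2}\frac{(-1)^px^{d-2p}}{p!\,(d-2p)!}.
\]
The limit is a rescaled Hermite polynomial and has $d$ simple real roots. So for small $\epsilon$ the function $H_{\tau-\epsilon^2}u$ changes sign at least $d$ times near $\theta_0$. Summing over the zeros proves the lemma.
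\end{proof}

Let $g(\theta)$ be the positive multiple of $\varphi_0(e^{i\theta})$ with mean value $1$, and put $g_v(\theta)=g(\theta-v\alpha)$. Write $g=\sum_{a\in\Z}\gamma_ae^{ia\theta}$. The coefficients are real and rapidly decreasing, with $\gamma_{-a}=\gamma_a$ and $\gamma_0=1$. For $1\le l\le k$ we have $l\alpha\le\pi$, so Lemma \ref{bumps}(ii) gives
\[
\gamma_l=-\frac1{\pi l}\int_0^\alpha g'(\theta)\sin l\theta\,d\theta>0.
\]
For $0\le q\le1$ define a curve $G^q=(G^q_0,\dots,G^q_k)$ in $E$ by
\[
G^q_l(\theta):=\frac1{\gamma_l}\sum_{a\equiv l\ (\mathrm{mod}\ m)}\gamma_a\,q^{a^2-l^2}e^{ia\theta},
\]
where $0^0=1$. The exponents $a^2-l^2$ are nonnegative integers, so $G^q(\theta)$ is smooth in $(q,\theta)$, endpoints included. It is $D_m$--equivariant, and its mean value is $(1,0,\dots,0)$. We have
\begin{align}
G^0(\theta)&=\bigl(1,\pi_1(e^{i\theta}),\dots,\pi_k(e^{ik\theta})\bigr),\label{G0}\\
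G^q_l&=\frac1{m\gamma_lq^{l^2}}\sum_{v\in\Z/m}\zeta^{lv}H_\tau g_v\qquad(q=e^{-\tau}>0).\label{Gq}
\end{align}
In particular $G^q_0>0$ for all $q$.

\begin{lemma}\label{double}
Let $0\le q<1$ and $1\le l\le k$, and let $\lambda\in E_1\oplus\dots\oplus E_l$ be nonzero. Then $u=\langle\lambda,G^q\rangle$ has at most $l-1$ multiple zeros.
\end{lemma}

\begin{proof}
The Fourier coefficients of $u$ of orders $1,\dots,l$ are nonzero multiples of $\bar\lambda_1,\dots,\bar\lambda_l$, so $u\ne0$. We first show that $u$ has at most $2l$ zeros, counted with multiplicity. For $q=0$ this is clear from \eqref{G0}.

For $q=e^{-\tau}$ with $\tau>0$, formula \eqref{Gq} gives $u=H_\tau u_0$ with $u_0=\sum_vT(v\alpha)g_v$, where $T$ is a real trigonometric polynomial of degree at most $l$. On the arc $[v\alpha,(v+1)\alpha]$ only $g_v$ and $g_{v+1}$ can be nonzero, and $g_{v+1}/(g_v+g_{v+1})$ increases from $0$ to $1$. So $u_0/(g_v+g_{v+1})$ moves monotonically from $T(v\alpha)$ to $T((v+1)\alpha)$. Therefore $\sch(u_0)\le\sch(T)\le2l$, and Lemma \ref{sturm} applies.

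If $u$ had $l$ multiple zeros, they would all be exactly double and there would be no other zeros. Then $u$ would not change sign. This is impossible, since $u$ is nonzero and has mean value zero.
\end{proof}

The second count takes place on the cylinder $\R\times\R/2\pi\Z$, with coordinates $(\sigma,\theta)$. For $0\le t\le1$ and $l\ge1$ let
\[
a_l(t):=\tfrac12\Bigl(1-t+\sqrt{(1-t)^2+4tl^2}\Bigr),
\]
the positive root of $a^2=(1-t)a+tl^2$. It is smooth in $t$ and at least $1$, with $a_l(0)=1$ and $a_l(1)=l$. For $t>0$ it is strictly increasing in $l$. Let $U^t_l$ be the $2l$--dimensional real vector space spanned by
\[
e^{a_p(t)\sigma}\cos p\theta,\qquad e^{a_p(t)\sigma}\sin p\theta\qquad(1\le p\le l).
\]
The exponents are chosen so that every $u\in U^t_l$ satisfies
\begin{equation}\label{pde}
u_{\sigma\sigma}+t\,u_{\theta\theta}=(1-t)\,u_\sigma.
\end{equation}
For $t>0$ this equation is elliptic and has no term of order zero. Critical points of solutions of such equations are classically counted by an index argument; see for example \cite{A87}.

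\begin{lemma}\label{critical}
If $0<t\le1$, a nonzero $u\in U^t_l$ has at most $l-1$ critical points.
\end{lemma}

\begin{proof}
The critical points are the zeros of the complex function $\omega=u_\sigma-i\sqrt t\,u_\theta$. Let $(\sigma_0,\theta_0)$ be one, and use the local coordinate $w=(\sigma-\sigma_0)+i(\theta-\theta_0)/\sqrt t$. As $u$ is analytic and nonconstant, the Taylor series of $u-u(\sigma_0,\theta_0)$ has a first nonzero homogeneous part, of degree $d\ge2$. By \eqref{pde} this part is harmonic in $w$, so it equals $\re(bw^d)$ with $b\ne0$. Hence $\omega=dbw^{d-1}+O(|w|^d)$. Every zero of $\omega$ is thus isolated and has index at least $1$.

For the single term $e^{a_p\sigma}\cos(p\theta+\beta)$ the function $\omega$ is
\[
e^{a_p\sigma}\bigl(a_p\cos(p\theta+\beta)+ip\sqrt t\,\sin(p\theta+\beta)\bigr).
\]
It never vanishes and has winding number $p$ on every circle $\sigma=\text{const}$. Let $p_-$ and $p_+$ be the least and the greatest frequency occurring in $u$. The term of frequency $p_\pm$ dominates as $\sigma\to\pm\infty$. So the zeros of $\omega$ lie in a compact annulus, and their indices add up to $p_+-p_-\le l-1$.
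\end{proof}

\section{Equivariant Deformations}

We call a system $f$ \textbf{regular} if, for every $n$, every $z\in Z_n(f)$ and every nonzero vector $\lambda$ of the target, some \emph{nonzero} coordinate $z_j$ is not a critical point of $\langle\lambda,f\rangle$. Then $c$ is a regular value of $z\mapsto\sum_jf(z_j)$, so $Z_n(f)$ is a smooth submanifold of $\C^n$ of codimension $m$.

A \textbf{regular deformation} is a family $f_t$, $0\le t\le1$, of regular systems with a common target, smooth in $(t,z)$, such that for each $n$ the set
\[
\mathcal Z_n:=\{(t,z)\in[0,1]\times\C^n\mid z\in Z_n(f_t)\}
\]
is compact. The following lemma is Ehresmann's fibration theorem, with a choice of vector field that serves all $n$ at once.

\begin{lemma}\label{flow}
A regular deformation induces natural diffeomorphisms $Z_n(f_0)\to Z_n(f_1)$.
\end{lemma}

\begin{proof}
For $(t,z)\in\mathcal Z_n$ let $J_j$ be the real derivative of $f_t$ at $z_j$, with adjoint $J_j^*$. By regularity, $A=\sum_j|z_j|^2J_jJ_j^*$ is positive definite. Put
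\[
b=\sum_j(\partial_tf_t)(z_j),\qquad\xi_j=-|z_j|^2J_j^*A^{-1}b.
\]
Then $b+\sum_jJ_j\xi_j=0$, so the smooth vector field $(1,\xi_1,\dots,\xi_n)$ is tangent to $\mathcal Z_n$. This is a compact manifold whose boundary lies over $t=0$ and $t=1$. The flow for unit time is therefore a diffeomorphism $Z_n(f_0)\to Z_n(f_1)$.

The field is $D_m$--invariant, because $f_t$ is equivariant and the actions are orthogonal. Relabeling coordinates or inserting zeros changes neither $A$ nor $b$, and $\xi_j=0$ whenever $z_j=0$. So the maps induced by injections carry integral curves to integral curves.
\end{proof}

We now join $\varphi$ to the system $P$ of \eqref{P}. Several of the functions on the way have the form $\rho(r)^au(\theta)$, where $a\ge1$ and the smooth function $u$ depend smoothly on a parameter. With the value $0$ at the origin, such a function is smooth jointly in $z$ and the parameter, since each of its derivatives is $O(r^{-N}e^{-1/r})$ near $r=0$ for some $N$.

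The first step separates the variables. Let $\tilde\varphi$ be the system with components $\tilde\varphi_v=\rho(r)g_v(\theta)$.

\begin{prop}\label{step1}
The systems $\varphi^t=(1-t)\varphi+t\tilde\varphi$ form a regular deformation.
\end{prop}

\begin{proof}
Properties (i) and (ii) of Lemma \ref{bumps} hold for $\tilde\varphi$, and hence for $\varphi^t$, uniformly in $t$. Compactness follows from (i). Since $\varphi^t_v$ is nonnegative, its differential vanishes wherever it does, that is, outside $\Omega_v$.

Let $z\in Z_n(\varphi^t)$, and let $\lambda$ have $\lambda_v\ne0$. Some $z_j$ lies in $\Omega_v$. If $z_j$ is on the ray through $\zeta^v$, it lies in no other $\Omega_w$, and $\partial_r\langle\lambda,\varphi^t\rangle=\lambda_v\partial_r\varphi^t_v\ne0$ there. Otherwise $z_j$ lies in exactly one other $\Omega_w$, with $w=v\pm1$. At $z_j$ the radial derivatives of $\varphi^t_v$ and $\varphi^t_w$ are both positive, while their angular derivatives have opposite signs. So $d\varphi^t_v$ and $d\varphi^t_w$ are linearly independent, and again $z_j$ is not critical for $\langle\lambda,\varphi^t\rangle$.
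\end{proof}

The second step applies the heat flow to the angular factor. Define systems with target $E$ by
\[
F^q(re^{i\theta}):=\rho(r)\,G^q(\theta)\qquad(0\le q\le1).
\]
By \eqref{Gq}, $F^1$ is the composite of $\tilde\varphi$ with the linear isomorphism
\[
\R^{\Z/m}\to E,\qquad y\mapsto\Bigl(\frac1{m\gamma_l}\sum_v\zeta^{lv}y_v\Bigr)_{0\le l\le k},
\]
which sends $(1,\dots,1)$ to $(1,0,\dots,0)$. Hence $Z_n(F^1)=Z_n(\tilde\varphi)$, and $F^1$ is regular. A point of $Z_n(F^q)$ is a quadrature rule on the circle, and the end of the next proof is the usual lower bound for the number of nodes of such a rule (see \cite{KS66}).

\begin{prop}\label{step2}
The systems $F^q$ form a regular deformation.
\end{prop}

\begin{proof}
Compactness holds because $G^q_0(\theta)$ has a positive minimum over all $(q,\theta)$. Let $q<1$ and $z\in Z_n(F^q)$, and let $\Theta$ be the set of arguments of the nonzero $z_j=r_je^{i\theta_j}$. For every $\lambda\in E$ the equation of $Z_n(F^q)$ gives
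\[
\lambda_0=\sum_{z_j\ne0}\rho(r_j)\,\langle\lambda,G^q(\theta_j)\rangle.
\]
Thus $\lambda_0=0$ whenever $\langle\lambda,G^q\rangle$ vanishes on $\Theta$.

Suppose that $\lambda\ne0$ and that every nonzero $z_j$ is critical for $\langle\lambda,F^q\rangle$. Then every point of $\Theta$ is a multiple zero of $\langle\lambda,G^q\rangle$. So $\lambda_0=0$, and $|\Theta|\le k-1$ by Lemma \ref{double}.

Enlarge $\Theta$ to a set of exactly $k-1$ points. The space $E_0\oplus\dots\oplus E_{k-1}$ has dimension $2k-1$, so it contains a vector $\lambda'\ne0$ such that $\langle\lambda',G^q\rangle$ and its derivative vanish at all these points. Again $\lambda'_0=0$. This contradicts Lemma \ref{double} with $l=k-1$.
\end{proof}

The third step changes the radial exponents. For $0\le t\le1$ put
\[
Q^t(re^{i\theta}):=\Bigl(\rho(r)^{1+t},\ \rho(r)^{a_1(t)}\pi_1(e^{i\theta}),\ \dots,\ \rho(r)^{a_k(t)}\pi_k(e^{ik\theta})\Bigr).
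\]
By \eqref{G0} we have $Q^0=F^0$.

\begin{prop}\label{step3}
The systems $Q^t$ form a regular deformation.
\end{prop}

\begin{proof}
The $E_0$--component gives compactness, and $Q^0$ is regular by Proposition \ref{step2}. Let $t>0$ and $z\in Z_n(Q^t)$; note that $z\ne0$. Identify $\C\setminus\{0\}$ with the cylinder by $\sigma=\log\rho(r)$. Then $\partial_\sigma$ multiplies each component of $Q^t$ by a constant, so the equation of $Z_n(Q^t)$ gives
\begin{equation}\label{euler}
\sum_{z_j\ne0}\partial_\sigma\langle\lambda,Q^t\rangle(z_j)=(1+t)\lambda_0\qquad(\lambda\in E).
\end{equation}

Suppose that $\lambda\ne0$ and that every nonzero $z_j$ is critical for $\langle\lambda,Q^t\rangle$. Then $\lambda_0=0$ by \eqref{euler}, so $\langle\lambda,Q^t\rangle$ is a nonzero element of $U^t_k$. By Lemma \ref{critical}, the nonzero $z_j$ take at most $k-1$ distinct values. Choose a set $B$ of exactly $k-1$ points of the cylinder that contains them.

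By Lemma \ref{critical} with $l=k-1$, the linear map $U^t_{k-1}\to\R^{2k-2}$ recording the gradient at the points of $B$ is injective, and hence bijective. So some $u\in U^t_{k-1}$ has $u_\sigma=1$ at every point of $B$. Since $k-1<m/2$, we can write $u=\langle\lambda',Q^t\rangle$ with $\lambda'_0=0$. For $\lambda'$ the left side of \eqref{euler} is positive and the right side is zero, a contradiction.
\end{proof}

The last step removes $\rho$. Let $\chi_t(z)=\bigl((1-t)e^{-1/|z|}+t\bigr)z$, with $\chi_t(0)=0$. Then $P\circ\chi_0=Q^1$ and $P\circ\chi_1=P$.

\begin{prop}\label{step4}
The systems $P\circ\chi_t$ form a regular deformation.
\end{prop}

\begin{proof}
The maps $\chi_t$ are equivariant and smooth in $(t,z)$. Each fixes $0$ and restricts to a diffeomorphism of $\C\setminus\{0\}$. Regularity involves derivatives only at nonzero points, so $P\circ\chi_t$ is regular if and only if $P$ is. Since $P\circ\chi_0=Q^1$ is regular, all these systems are. Compactness follows from $|\chi_t(z)|\ge\rho(|z|)$.
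\end{proof}

\section{Main Results}

\begin{maintheorem}
For every $m\ge4$ there are natural homeomorphisms $h_n\colon\Hom(\Gamma_m,K_n)\to W_{m,n}$ that restrict to a smooth embedding on every closed cell. In particular, $\Hom(C_5,K_n)$ is $(D_5\times\Sym_n)$--equivariantly PL homeomorphic to $V_{n-1,2}$, with the action described in Section 1.
\end{maintheorem}

\begin{proof}
Lemma \ref{flow} and Propositions \ref{step1}--\ref{step4} give natural diffeomorphisms of smooth manifolds
\[
Z_n(\varphi)\cong Z_n(\tilde\varphi)=Z_n(F^1)\cong Z_n(F^0)=Z_n(Q^0)\cong Z_n(Q^1)\cong Z_n(P)=W_{m,n}.
\]
Composing them with the homeomorphism of Proposition \ref{smoothing} gives $h_n$.

For $m=5$, the isomorphism $v\mapsto2v$ from $C_5$ to $\Gamma_5$ commutes with $v\mapsto-v$ and converts $v\mapsto v+1$ into $v\mapsto v+2$. These two automorphisms act on $(x+iy)/\sqrt2\in W_{5,n}$ by conjugation and by multiplication with $e^{4\pi i/5}$.
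\end{proof}

Up to conjugacy there are two embeddings of $D_5$ in $O_2$, so the question in \cite{DO13} has two readings. The Main Theorem answers one of them affirmatively. The other has a negative answer, already for the subgroup of rotations.

\begin{prop}\label{angle}
For $n\ge3$, no homeomorphism $\Hom(C_5,K_n)\to V_{n-1,2}$ carries the rotation $v\mapsto v+1$ of $C_5$ to the turn through $\pm2\pi/5$.
\end{prop}

\begin{proof}
Let $V=V_{n-1,2}$ and let $R$ be the turn through $2\pi/5$. A reflection conjugates $R$ to $R^{-1}$. By the Main Theorem, it suffices to show that no homeomorphism of $V$ conjugates $R$ to $R^2$. If $n=3$, then $V$ consists of two invariant circles, on which the rotation numbers are $\pm1/5$ for $R$ and $\pm2/5$ for $R^2$.

Let $n\ge4$. Then $V$ is connected, and $M=V/\langle R\rangle$ is a circle bundle over the Grassmannian $B$ of oriented planes in $\R^{n-1}$. The Euler characteristic of $B$ is $\chi(B)=2\lfloor(n-1)/2\rfloor>0$. For a primitive fifth root of unity $\omega$, let $L_\omega$ be the complex local system on $M$ defined by the covering $V\to M$ and the character $R\mapsto\omega$. Its holonomy around a fiber is $\omega^{\pm1}$.

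We compute its Reidemeister torsion from a handle decomposition of $B$. The part of $M$ over a handle of index $p$ is a thickening of the pair $(S^1\times D^p,S^1\times\partial D^p)$. The twisted chain complex of this pair is $\C\to\C$ in degrees $p+1$ and $p$, with differential $\pm(\omega^{\pm1}-1)$. By the multiplicativity of torsion \cite{M66}, $L_\omega$ is acyclic and its torsion has absolute value $|1-\omega|^{\chi(B)}$, or the reciprocal under the opposite sign convention.

A homeomorphism conjugating $R$ to $R^2$ would descend to a homeomorphism of $M$ that pulls $L_\omega$ back to $L_{\omega^2}$. Homeomorphisms of finite complexes are simple homotopy equivalences \cite{Ch74}, so they preserve the absolute value of the torsion. But $|1-\omega|\ne|1-\omega^2|$.
\end{proof}

We turn to the manifold with boundary studied in \cite{DO13}. Let $P_4$ be the path with vertices $1,\dots,5$. The complex $\Hom_{\{3\}}(P_4,K_n)$ consists of the cells $\phi$ of $\Hom(P_4\setminus\{3\},K_n)$ with $\phi(2)\cup\phi(4)\ne[n]$. Its subcomplex $\Hom_{\{3\}}(C_5,K_n)$ is given by the further condition $\phi(1)\cap\phi(5)=\emptyset$. The group $\Z/2$ acts by $v\mapsto6-v$. It acts on
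\[
N:=\{(x,y)\in S^{n-2}\times S^{n-2}\mid x\cdot y\ge0\}
\]
by exchanging $x$ and $y$. For $\Z/2$ alone, the following is due to Dover and \"Ozayd\i n. The cubical coordinates in our proof come from Schultz's description of such complexes \cite{S08}.

\begin{prop}\label{disk}
For $n\ge3$, the pair $\bigl(\Hom_{\{3\}}(P_4,K_n),\Hom_{\{3\}}(C_5,K_n)\bigr)$ is $(\Z/2\times\Sym_n)$--equivariantly homeomorphic to $(N,\partial N)$.
\end{prop}

\begin{proof}
Assign to a cell $\phi$ of $\Hom(P_4\setminus\{3\},K_n)$ a point $(X,Y)\in[0,1]^n\times[0,1]^n$. Put $X_j=0$ for $j\in\phi(1)$, $X_j=1$ for $j\in\phi(2)$, and $X_j=\frac12$ otherwise. Define $Y$ in the same way from $\phi(5)$ and $\phi(4)$. This embeds the barycentric subdivision of the complex in that of the cube, with image $\Sigma\times\Sigma$, where
\[
\Sigma=\{X\in\R^n\mid\min_jX_j=0,\ \max_jX_j=1\}.
\]
In the interior of a simplex $\phi_0<\dots<\phi_p$ we have $X_j<\frac12$ exactly for $j\in\phi_p(1)$, and $X_j>\frac12$ exactly for $j\in\phi_p(2)$; likewise for $Y$. So a point lies in $\Hom_{\{3\}}(P_4,K_n)$ exactly when some $(X_j,Y_j)$ is in $[0,\frac12]^2$. It lies in $\Hom_{\{3\}}(C_5,K_n)$ exactly when, in addition, no $(X_j,Y_j)$ is in $[0,\frac12)^2$.

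Apply to each $(X_j,Y_j)$ the homeomorphism of the unit square that fixes the boundary, sends $(\frac12,\frac12)$ to $(\frac14,\frac14)$, and is linear on the segments from the center to the boundary. It preserves $\Sigma\times\Sigma$, and our two subcomplexes become
\[
\{\delta\le\tfrac12\}\quad\text{and}\quad\{\delta=\tfrac12\},\qquad\text{where }\delta(X,Y)=\min_j(X_j+Y_j).
\]

Identify $S^{n-2}$ with $\Sigma$ by $X_j=(x_j-\min x)/(\max x-\min x)$. A pair $(x,y)$ with $x\ne\pm y$ can be written uniquely as
\[
(a\cos s+b\sin s,\ a\cos s-b\sin s),\qquad(a,b)\in V_{n-1,2},\quad0<s<\pi/2.
\]
Fix $(a,b)$. Then $\delta=0$ at $s=0$ and $\delta=1$ at $s=\pi/2$. We claim that $\delta=\frac12$ for exactly one $s$.

Suppose that $\delta=\frac12$ at $s$, and replace $s$ by $s-\epsilon$, with $\epsilon$ small and of either sign. Before normalization, $X$ is replaced by $X+q_1Y$ and $Y$ by $Y+q_2X$, where $q_1=c_1\epsilon+O(\epsilon^2)$ and $q_2=c_2\epsilon+O(\epsilon^2)$ with $c_1,c_2>0$. The least entry of $X+q_1Y$ is $q_1Y'$, where $Y'$ is an entry of $Y$ at a place where $X$ vanishes. Thus $Y'\ge\delta=\frac12$. The greatest entry is $1+q_1Y''$ with $0\le Y''\le1$. After normalization the new $j$th entry is
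\[
X_j+q_1\bigl(Y_j-(1-X_j)Y'-X_jY''\bigr)+O(\epsilon^2).
\]
If $X_j+Y_j=\frac12$, the coefficient of $q_1$ is at most $-X_j/2$. Symmetrically, the coefficient of $q_2$ in the new $Y_j$ is at most $-Y_j/2$. Hence $\delta<\frac12$ just to the left of $s$ and $\delta>\frac12$ just to the right. As this holds at every $s$ with $\delta=\frac12$, the claim follows.

The resulting function $s^*\colon V_{n-1,2}\to(0,\pi/2)$ has a compact graph, so it is continuous. It is invariant under $\Sym_n$ and under $b\mapsto-b$. Reparametrize each interval $[0,\pi/2]$, linearly on both sides of $s^*$, so that the ends are fixed and $s^*$ goes to $\pi/4$. This defines an equivariant homeomorphism of $S^{n-2}\times S^{n-2}$. Since $x\cdot y=\cos2s$, it carries $\{\delta\le\frac12\}$ to $N$ and $\{\delta=\frac12\}$ to $\partial N$.
\end{proof}

Finally, the equations of $W_{m,n}$ allow us to name the remaining manifolds of the family. The one-dimensional case below is proved in \cite{CL06}, where surfaces, Seifert manifolds and connected sums of sphere products also appear as established or expected answers.

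\begin{cor}\label{types}
Let $k\ge2$ and $d=n-k\ge1$.
\begin{enumerate}
\item[(i)] $\Hom(\Gamma_{2k+1},K_n)$ is PL homeomorphic to the unit circle bundle of the tautological line bundle over the smooth complete intersection
\[
\{p_1=\dots=p_k=0\}\subset\C P^{n-1}.
\]
For $n=k+2$ this is a circle bundle with Euler number $\pm k!$ over a surface of genus $1+k!\,(k^2-k-4)/4$.
\item[(ii)] $\Hom(\Gamma_{2k},K_n)$ is homeomorphic to the connected sum of $\mu$ copies of $S^d\times S^d$, where $1+(-1)^d\mu$ is the coefficient of $t^d$ in
\[
\frac{k!\,(1+t)^n}{(1+t)(1+2t)\cdots(1+kt)}.
\]
For $d\ne2$ the homeomorphism can be taken to be PL.
\end{enumerate}
\end{cor}

\begin{proof}
The differentials of $p_1,\dots,p_l$ are independent at every nonzero common zero. This is trivial for $l=1$, and for $l\ge2$ it follows from the regularity of $P$ with $m=2l+1$. Part (i) now follows from the Main Theorem. The curve has degree $k!$, and its genus is given by the adjunction formula.

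For (ii), let $L=\{z\in S^{2n-1}\mid p_1=\dots=p_{k-1}=0\}$. This is a regular level set, hence a stably parallelizable manifold, of dimension $2d+1$. By Hamm's theorem on isolated complete intersection singularities \cite{H71}, the argument of $p_k$ is an open book decomposition of $L$ whose binding is $(d-2)$--connected and whose closed page $F$ is homotopy equivalent to a wedge of $d$--spheres. Let $\mu$ be their number.

By homogeneity, the interior of $F$ is diffeomorphic to the affine variety $p_1=\dots=p_{k-1}=0$, $p_k=1$. This is the complement of a smooth hyperplane section in a smooth complete intersection of multidegree $(1,\dots,k)$ in $\C P^n$. The Euler characteristics of that complete intersection and of its section are the coefficients of $t^d$ in
\[
\frac{k!\,(1+t)^{n+1}}{\prod_{l=1}^k(1+lt)}\qquad\text{and}\qquad\frac{k!\,t\,(1+t)^n}{\prod_{l=1}^k(1+lt)}.
\]
Subtracting gives the stated value of $\mu$.

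The half $L_+=\{z\in L\mid\re p_k\ge0\}$ of the open book is homotopy equivalent to $F$. Its boundary $W=W_{2k,n}$ is the union of two pages along the binding. So $W$ is connected and stably parallelizable, $\chi(W)=2\chi(F)$, and $W$ is simply connected if $d\ge2$.

If $d=1$, then $W$ is an orientable surface of genus $\mu$. If $d=2$, its intersection form is even, of rank $2\mu$ and signature zero, and so is a sum of $\mu$ hyperbolic planes. Closed simply connected smooth $4$--manifolds with isomorphic forms are homeomorphic \cite{F82}, which proves this case.

If $d\ge3$, then $L_+$ and its boundary are simply connected and $\dim L_+\ge7$. By Smale's theorem on minimal handle decompositions \cite{Sm62}, $L_+$ is a ball with $\mu$ handles of index $d$. The attaching $(d-1)$--spheres in $S^{2d}$ form a trivial link by general position. So $L_+$ is a boundary connected sum of linear $D^{d+1}$--bundles over $S^d$. These are stably trivial and have rank greater than $d$, so they are trivial. Thus $W$ is diffeomorphic to the stated connected sum.
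\end{proof}

For example, $\Hom(\Gamma_7,K_5)$ is a circle bundle with Euler number $\pm6$ over Bring's curve of genus $4$, and the permutations of the colors cover the classical action of $\Sym_5$ on that curve. The complex $\Hom(\Gamma_6,K_5)$ is homeomorphic to the connected sum of $29$ copies of $S^2\times S^2$.

Both counts in Section 3 depend on each color being a point of a plane. They give no information when the independence complex has higher dimension.

\begin{question}
For which graphs $\Gamma$, with $\ind(\Gamma)$ a sphere of dimension $e-1\ge2$, is there a polynomial map $f$ on $\R^e$ such that, for all $n$, the complex $\Hom(\Gamma,K_n)$ is $\Sym_n$--equivariantly homeomorphic to a regular level set of $f(z_1)+\dots+f(z_n)$?
\end{question}

\begin{thebibliography}{99}

\bibitem{A87}\textbf{G Alessandrini}, \emph{Critical points of solutions of elliptic equations in two variables,} Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4), 14 (1987), 229--256

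\bibitem{BK06}\textbf{E Babson and D N Kozlov}, \emph{Complexes of graph homomorphisms,} Isr. J. Math., 152 (2006), 285--312

\bibitem{BK07}\textbf{E Babson and D N Kozlov}, \emph{Proof of the Lov\'asz conjecture,} Annals of Math., 165 (2007), 965--1007

\bibitem{Ch74}\textbf{T A Chapman}, \emph{Topological invariance of Whitehead torsion,} Amer. J. Math., 96 (1974), 488--497

\bibitem{C05}\textbf{P Csorba}, \emph{Non-tidy spaces and graph colorings,} Ph.D. thesis, ETH Z\"urich (2005)

\bibitem{CL06}\textbf{P Csorba and F H Lutz}, \emph{Graph coloring manifolds,} Contemp. Math., 423 (2006), 51--69

\bibitem{DO13}\textbf{J Dover and M \"Ozayd\i n}, \emph{Stiefel manifolds and coloring the pentagon,} arXiv:1302.2831 (2013)

\bibitem{F82}\textbf{M H Freedman}, \emph{The topology of four-dimensional manifolds,} J. Differential Geom., 17 (1982), 357--453

\bibitem{H71}\textbf{H Hamm}, \emph{Lokale topologische Eigenschaften komplexer R\"aume,} Math. Ann., 191 (1971), 235--252

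\bibitem{I78}\textbf{S Illman}, \emph{Smooth equivariant triangulations of $G$--manifolds for $G$ a finite group,} Math. Ann., 233 (1978), 199--220

\bibitem{KS66}\textbf{S Karlin and W J Studden}, \emph{Tchebycheff systems: with applications in analysis and statistics,} Interscience (1966)

\bibitem{L78}\textbf{L Lov\'asz}, \emph{Kneser's conjecture, chromatic number, and homotopy,} J. Comb. Theory, Ser. A, 25 (1978), 319--324

\bibitem{M66}\textbf{J Milnor}, \emph{Whitehead torsion,} Bull. Amer. Math. Soc., 72 (1966), 358--426

\bibitem{P33}\textbf{G P\'olya}, \emph{Qualitatives \"uber W\"armeausgleich,} Z. Angew. Math. Mech., 13 (1933), 125--128

\bibitem{S08}\textbf{C Schultz}, \emph{Small models of graph colouring manifolds and the Stiefel manifolds $\Hom(C_5,K_n)$,} J. Comb. Theory, Ser. A, 115 (2008), arXiv:math/0510535

\bibitem{S11}\textbf{C Schultz}, \emph{The equivariant topology of stable Kneser graphs,} J. Comb. Theory, Ser. A, 118 (2011), arXiv:1003.5688

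\bibitem{Sm62}\textbf{S Smale}, \emph{On the structure of manifolds,} Amer. J. Math., 84 (1962), 387--399

\end{thebibliography}

\end{document}
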